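\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}^d}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\Hv}{\mathcal{H}^1_v}
\newcommand{\Res}{(\mathcal{H}^1_v)^{\sim}}
\newcommand{\Co}{\mathsf{Co}\,}
\newcommand{\cb}{\mathcal{B}_{Y,m}}
\newcommand{\ca}{\mathcal{A}_m}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\tpsi}{\tilde{\psi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{A short proof that frame expansions extend to generalized coorbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
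\maketitle

\begin{abstract}
Rauhut and Ullrich showed that a discrete expansion in a Hilbert space remains valid in the coorbit spaces of a continuous frame, and characterizes them, once two Gramian kernels are bounded. In the first part of this paper we prove their theorem from the definitions in about a page. Two pointwise inequalities are used twice, first for the weight that defines the distributions and then for the transform of a given distribution. The synthesis lemma of the earlier proof is not needed, and several hypotheses drop out with it. In the second part we deduce their wavelet characterization of inhomogeneous Lizorkin-Triebel type spaces from a single kernel estimate, under weaker smoothness and moment conditions.
\end{abstract}

\section{Introduction}

A coorbit space consists of the distributions whose transform with respect to a fixed continuous frame lies in a given function space. Feichtinger and Gr\"ochenig \cite{FG,Gr91} introduced these spaces for frames generated by an integrable group representation. In that setting Gr\"ochenig \cite{Gr88} proved that suitable Hilbert space expansions, such as those in a wavelet basis, hold in the coorbit spaces as well.

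Fornasier and Rauhut \cite{FR} removed the group from the theory, see also the corrections in \cite{HB}. Rauhut and Ullrich \cite{RU} then admitted a much larger class of function spaces. Their main abstract result, \cite[Thm.~3.14]{RU}, carries Gr\"ochenig's theorem over to this generality, and all their wavelet characterizations are derived from it. Kempka, Sch\"afer and Ullrich \cite{KSU} extended the theory to quasi-Banach spaces and streamlined it, with lemmas on analysis and synthesis at the center. In the group case, van Velthoven and Voigtlaender \cite{VV} gave a much simplified treatment based on the molecules of \cite{GP,RVV}. It uses convolution relations and does not cover general continuous frames.

We give a direct proof of \cite[Thm.~3.14]{RU}. Besides elementary integration theory it uses only the Hahn--Banach theorem and the duality of $L_1$ and $L_\infty$. No result of coorbit theory is quoted.

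Section \ref{overview} explains the idea and compares it with earlier work. The proof itself is contained in Subsections \ref{spaces}--\ref{discr}. The rest of the paper consists of two independent applications, to sampled frames (Subsection \ref{sampling}) and to wavelet bases (Section \ref{peetre}).

\subsection{Notation}
We follow the notation of \cite{RU} and the numbering of its arXiv version. The norm of $F$ in $Y$ is $\|F|Y\|$, with value $\infty$ if $F\notin Y$. We write $A\lesssim B$ if $A\le cB$ with $c$ independent of the functions and points under consideration, and $A\asymp B$ if the converse holds as well. Relations between functions are meant almost everywhere. Inner products and dual pairings are conjugate-linear in the second argument.

\section{Overview on main results}
\label{overview}

\subsection{Abstract coorbit space theory}
Let $V$ be the transform of a continuous Parseval frame $\{\varphi_x\}_{x\in X}$ in a Hilbert space $\ch$. A weight $v$ determines a space $\Hv$ of test vectors, and $\Co Y$ consists of those $f$ in its anti-dual $\Res$ for which $Vf\in Y$. We are given an expansion
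\[
 f=\sum_{i\in I}\ip{f}{\psi_i}\tpsi_i
\]
on $\ch$. The task is to extend it to $\Co Y$ and to describe $\Co Y$ by the condition that the coefficients lie in a sequence space $Y^\sharp$.

The proof in \cite{RU} first makes sense of $\sum_i\lambda_i\tpsi_i$ for an arbitrary $\lambda\in Y^\sharp$. This synthesis lemma needs an embedding of $Y^\sharp$ into a weighted $\ell_\infty$-space. It also needs the density of $\operatorname{span}\{\varphi_x\}$ in $\Hv$, which is obtained from a decomposition theorem in \cite{FR}. The analysis and synthesis lemmas are then applied again in the Banach space $\Hv$, and the sum is identified with $f$ by duality.

We observe that the duality step can be done first and on its own. It gives the expansion for \emph{every} $f\in\Res$, with no reference to $Y$. After that, the norm equivalence is a pointwise comparison of two functions on $X$.

\subsubsection*{Main contribution and novelty}
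\begin{itemize}
\item Theorem \ref{main} is proved without a synthesis operator on $Y^\sharp$, without the density theorem, and without completeness of $\Hv$, $Y$ or $\Co Y$. The theorem of Rauhut and Ullrich is the special case stated as Theorem \ref{RUthm}. The dual expansion of test vectors, and versions of the inequalities \eqref{ana} and \eqref{syn}, already occur in their proof. Our contribution is that these suffice.
\item The embedding hypotheses on $Y^\sharp$ and on the range of the frame kernel can be dropped, as can the boundedness of that kernel on $Y$ (Remark \ref{dropped}).
\item The sampling theorem \cite[Thm.~3.11]{RU} becomes a consequence of the same statement. It is enough that the oscillation kernels have norm less than one (Theorem \ref{sampthm} and Remark \ref{sampremark}).
\end{itemize}

\subsection{Inhomogeneous Besov-Lizorkin-Triebel type spaces}
The principal application in \cite{RU} is a wavelet characterization of the coorbits of Peetre spaces, \cite[Thm.~4.25]{RU}. Its proof uses two boundedness criteria, each with four cases. It also uses estimates of the oscillation kernels, in order to verify one of the embedding hypotheses. Since that hypothesis is gone, we have only one explicit kernel to estimate, and inequality \eqref{key} does the work of both criteria. Two of the lower bounds on smoothness and vanishing moments decrease by the Peetre exponent $a$, and a third disappears (Theorem \ref{wavthm} and Remark \ref{compare}).

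\section{General coorbit space theory}

\subsection{Function spaces on $X$ and associated sequence spaces}
\label{spaces}
Let $(X,\mu)$ be a $\sigma$-finite measure space. This assumption is implicit in \cite{RU}, which builds on the $\sigma$-compact setting of \cite{FR}. Fix a measurable weight $v:X\to[1,\infty)$ and a normed space $Y$ of measurable functions on $X$. We assume that $Y$ is solid, that is, $|F|\le|G|$ implies $\|F|Y\|\le\|G|Y\|$ for measurable $F,G$.

A kernel is a measurable function $K$ on $X\times X$. We put
\[
 K(F)(x)=\int_X K(x,y)F(y)\,d\mu(y),\qquad K^*(x,y)=K(y,x).
\]
Let $m(x,y)=\max\{v(x)/v(y),v(y)/v(x)\}$. The kernel classes $\ca$ and $\cb$ of \cite{RU} are defined by the norms
\begin{align*}
 \|K|\ca\|&=\max_{L\in\{K,K^*\}}\ \esssup_{x\in X}\int_X|L(x,y)|\,m(x,y)\,d\mu(y),\\
 \|K|\cb\|&=\max\{\|K|\ca\|,\|K:Y\to Y\|\}.
\end{align*}
We need somewhat less.

\begin{definition}
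A kernel $K\ge0$ is \emph{controlled} if it is bounded on $Y$ and $K(v)\lesssim v$.
\end{definition}

Every non-negative kernel in $\cb$ is controlled, because $v(y)\le m(x,y)v(x)$ gives
\begin{equation}\label{Amv}
 |K|(v)\le\|K|\ca\|\,v.
\end{equation}

Let $\{U_i\}_{i\in I}$ be a countable family of measurable subsets of $X$ such that, for some $N<\infty$,
\begin{equation}\label{cover}
 0<\mu(U_i)<\infty\quad\mbox{and}\quad\sum_{i\in I}\chi_{U_i}\le N.
\end{equation}
To a sequence $\lambda=\{\lambda_i\}_{i\in I}$ we associate the step function
\[
 \lambda^\sharp=\sum_{i\in I}|\lambda_i|\,\mu(U_i)^{-1}\chi_{U_i}.
\]
The sequence spaces $Y^\sharp$ and $Y^\flat$ are defined by the norms $\|\lambda|Y^\sharp\|=\|\lambda^\sharp|Y\|$ and $\|\lambda|Y^\flat\|=\|\sum_i|\lambda_i|\chi_{U_i}|Y\|$.

\subsection{Coorbit spaces}
Let $\{\varphi_x\}_{x\in X}$ be a bounded, weakly measurable Parseval frame in a separable Hilbert space $\ch$. With $Vh(x)=\ip{h}{\varphi_x}$, the Parseval property reads
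\begin{equation}\label{pars}
 \ip{h}{g}=\int_X Vh\,\overline{Vg}\,d\mu,\qquad h,g\in\ch.
\end{equation}
Our only assumption on the frame kernel $R(x,y)=\ip{\varphi_y}{\varphi_x}$ is
\begin{equation}\label{Rv}
 |R|(v)\lesssim v.
\end{equation}
By \eqref{Amv} it holds if $R\in\ca$.

The space $\Hv$ consists of all $g\in\ch$ with $\|g|\Hv\|=\|Vg|L_1^v\|=\int_X|Vg|\,v\,d\mu<\infty$. Its anti-dual is denoted by $\Res$. Each $h\in\ch$ defines an element of $\Res$ by \eqref{pars}, since $Vh$ is bounded. By \eqref{Rv}, almost every $\varphi_x$ lies in $\Hv$. Hence $Vf(x)=\ip{f}{\varphi_x}$ is defined almost everywhere for $f\in\Res$, and we put
\[
 \Co Y=\{f\in\Res:Vf\in Y\},\qquad\|f|\Co Y\|=\|Vf|Y\|.
\]
The following reproducing formula is well known \cite{FG,FR}. We include its proof.

\begin{lemma}\label{repro}
If $f\in\Res$ and $g\in\Hv$, then $\ip{f}{g}=\int_X Vf\,\overline{Vg}\,d\mu$.
\end{lemma}

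\begin{proof}
The map $V:\Hv\to L_1^v$ is an isometry. By the Hahn--Banach theorem there is a measurable $F$ with $|F|\lesssim v$ such that $\ip{f}{g}=\int_XF\,\overline{Vg}\,d\mu$ for all $g\in\Hv$. The choice $g=\varphi_x$ shows that $Vf=R(F)$. Fubini's theorem applies by \eqref{Rv}, and together with \eqref{pars} it yields
\[
 \int_XVf\,\overline{Vg}\,d\mu
 =\int_XF(y)\int_X\ip{\varphi_y}{\varphi_x}\ip{\varphi_x}{g}\,d\mu(x)\,d\mu(y)
 =\int_XF\,\overline{Vg}\,d\mu=\ip{f}{g}.\qedhere
\]
\end{proof}

\subsection{Discretizations}
\label{discr}
We consider vectors $\psi_i,\tpsi_i\in\ch$, $i\in I$, which satisfy
\begin{equation}\label{hilbert}
 \ip{h}{g}=\sum_{i\in I}\ip{h}{\psi_i}\ip{\tpsi_i}{g},\qquad h,g\in\ch.
\end{equation}
Convergence along one increasing sequence of finite sets exhausting $I$ is sufficient.

\begin{Theorem}\label{main}
Assume \eqref{hilbert}. Let $K$ and $\tilde K$ be kernels such that $K$ and $\tilde K^*$ are controlled and
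\begin{equation}\label{major}
 |V\psi_i(y)|\le\mu(U_i)K(x,y),\quad|V\tpsi_i(y)|\le\tilde K(x,y),\qquad i\in I,\ x\in U_i,\ y\in X.
\end{equation}
Then all $\psi_i$ belong to $\Hv$. For $f\in\Res$ and $\lambda_i=\ip{f}{\psi_i}$ the following holds.
\begin{itemize}
\item[(a)] We have $f=\sum_i\lambda_i\tpsi_i$ with unconditional weak$^*$-convergence in $\Res$.
\item[(b)] We have $f\in\Co Y$ if and only if $\lambda\in Y^\sharp$, and $\|f|\Co Y\|\asymp\|\lambda|Y^\sharp\|$.
\item[(c)] If $f\in\Co Y$ and the finite sequences are dense in $Y^\sharp$, then the series in (a) and all its subseries converge unconditionally in the norm of $\Co Y$.
\end{itemize}
\end{Theorem}

\begin{proof}
\emph{Step 1. Two inequalities.} For measurable $F\ge0$ put $c_i(F)=\int_XF\,|V\psi_i|\,d\mu$. The first bound in \eqref{major} gives $c_i(F)\mu(U_i)^{-1}\le K(F)$ on $U_i$. Hence, by \eqref{cover},
\begin{equation}\label{ana}
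 c(F)^\sharp\le N\,K(F).
\end{equation}
Averaging the second bound over $x\in U_i$ gives $|V\tpsi_i|\le\tilde K^*(\mu(U_i)^{-1}\chi_{U_i})$. Hence, for every sequence $b$,
\begin{equation}\label{syn}
 \sum_{i\in I}|b_i|\,|V\tpsi_i|\le\tilde K^*(b^\sharp).
\end{equation}

\emph{Step 2. The expansion.} Take $F=v$ and $b_i=c_i(v)=\|\psi_i|\Hv\|$. These numbers are finite by \eqref{ana}, and the two inequalities combine to
\[
 \sum_{i\in I}\|\psi_i|\Hv\|\,|V\tpsi_i|\le N\,\tilde K^*(K(v))\lesssim v.
\]
Let $g\in\Hv$. We multiply by $|Vg|$, integrate, and use \eqref{pars} to obtain
\begin{equation}\label{abs}
 \sum_{i\in I}\|\psi_i|\Hv\|\,|\ip{g}{\tpsi_i}|\lesssim\|g|\Hv\|.
\end{equation}
Thus $\sum_i\ip{g}{\tpsi_i}V\psi_i$ converges absolutely in $L_1^v$ and almost everywhere, to the same function. Its value at $x$ is $Vg(x)$, by the complex conjugate of \eqref{hilbert} with $h=\varphi_x$. In other words, $g=\sum_i\ip{g}{\tpsi_i}\psi_i$ in the norm of $\Hv$. Applying $f$ gives $\ip{f}{g}=\sum_i\lambda_i\ip{\tpsi_i}{g}$. By \eqref{abs}, the absolute values of the terms have sum $\lesssim\|f|\Res\|\,\|g|\Hv\|$. This proves (a). It also shows that $f_J=\sum_{i\in J}\lambda_i\tpsi_i$ is an element of $\Res$ for every $J\subset I$.

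\emph{Step 3. The norms.} Lemma \ref{repro} gives $|\lambda_i|\le c_i(|Vf|)$, and by definition $Vf_J=\sum_{i\in J}\lambda_iV\tpsi_i$. Now take $F=|Vf|$ in \eqref{ana} and $b=\lambda\chi_J$ in \eqref{syn}. This yields
\begin{equation}\label{both}
 \lambda^\sharp\le N\,K(|Vf|)\qquad\mbox{and}\qquad|Vf_J|\le\tilde K^*\big((\lambda\chi_J)^\sharp\big).
\end{equation}
Since $f_I=f$, assertion (b) follows by taking norms in $Y$.

For (c) choose a finite sequence $\beta$ with $\|\lambda-\beta|Y^\sharp\|<\varepsilon$. If $J$ does not meet the support of $\beta$, then $|\lambda\chi_J|\le|\lambda-\beta|$, so \eqref{both} gives $\|f_J|\Co Y\|\lesssim\varepsilon$. All sufficiently late remainders of the series, or of any subseries, are of this form.
\end{proof}

For the formulation of Rauhut and Ullrich, let the sets $U_i$ cover $X$. Choose points $x_i\in U_i$, and let $Q_x$ be the union of the $U_i$ that contain $x$.

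\begin{Theorem}[{\cite[Thm.~3.14]{RU}}]\label{RUthm}
Let $R\in\ca$ and $\mu(U_i)\ge D>0$ for all $i$. For $r=1,\dots,n$ let $\{\psi^r_x\}_{x\in X}$ and $\{\tpsi^r_x\}_{x\in X}$ be families in $\ch$, and put
\[
 K_r(x,y)=\sup_{z\in Q_x}|\ip{\varphi_y}{\psi^r_z}|,\qquad
 \tilde K_r(x,y)=\sup_{z\in Q_x}|\ip{\varphi_y}{\tpsi^r_z}|.
\]
Suppose that $K_r,\tilde K_r^*\in\cb$ and that every $f\in\ch$ satisfies
\begin{equation}\label{RUexp}
 f=\sum_{r=1}^n\sum_{i\in I}\ip{f}{\psi^r_{x_i}}\tpsi^r_{x_i}.
\end{equation}
Then \eqref{RUexp} holds for every $f\in\Res$ with weak$^*$-convergence, and
\[
 \|f|\Co Y\|\asymp\sum_{r=1}^n\big\|\{\ip{f}{\psi^r_{x_i}}\}_{i\in I}\big|Y^\sharp\big\|.
\]
In particular, $f\in\Co Y$ exactly when the right-hand side is finite. For such $f$ the convergence is in norm, provided the finite sequences are dense in $Y^\sharp$.
\end{Theorem}

\begin{proof}
Apply Theorem \ref{main} to the index set $\{1,\dots,n\}\times I$, with $U_{(r,i)}=U_i$, $K=D^{-1}\sum_rK_r$ and $\tilde K=\sum_r\tilde K_r$. Condition \eqref{major} holds because $x_i\in Q_x$ for $x\in U_i$. The step function of the combined sequence is the sum of the $n$ non-negative step functions of its parts. Its norm therefore lies between the maximum and the sum of their norms.
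\end{proof}

\begin{remark}\label{dropped}
All hypotheses of Theorem \ref{RUthm} are among those of \cite[Thm.~3.14]{RU}. In particular, a moderate admissible covering satisfies \eqref{cover} and $\mu(U_i)\ge D$. We have not used the following further assumptions made there: the embeddings $Y^\sharp\subset(L_\infty^{1/v})^\sharp$ and $R(Y)\hookrightarrow L_\infty^{1/v}$, the boundedness of $R$ on $Y$, the completeness of $Y$, the comparability of the measures of neighboring sets $U_i$, and the continuous frame property of the families $\psi^r$ and $\tpsi^r$.
\end{remark}

\subsection{Sampling the continuous frame}
\label{sampling}
In the first application we construct a dual system in $\ch$, estimate its transform, and invoke Theorem \ref{main}. This is the order of argument used for groups in \cite{RVV,VV}. The operator that we invert is the classical one of \cite{FG,Gr91}. We keep the covering and the points $x_i\in U_i$, and put
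\[
 \osc(u,x)=\sup_{z\in Q_x}|\ip{\varphi_u}{\varphi_x-\varphi_z}|.
\]

\begin{Theorem}\label{sampthm}
Let $Y$ be complete and $|R|\in\cb$. Suppose that $\osc$ and $\osc^*$ have norm less than $1$ in $\cb$. Then there are $e_i\in\Hv$ such that every $f\in\Co Y$ satisfies
\begin{gather*}
 \|f|\Co Y\|\asymp\|\{\ip{f}{e_i}\}_i|Y^\sharp\|\asymp\|\{\ip{f}{\varphi_{x_i}}\}_i|Y^\flat\|,\\
 f=\sum_{i\in I}\ip{f}{e_i}\varphi_{x_i}=\sum_{i\in I}\ip{f}{\varphi_{x_i}}e_i,
\end{gather*}
with convergence as in Theorem \ref{main}.
\end{Theorem}

\begin{proof}
\emph{Step 1.} Choose a partition of $X$ into measurable sets $E_i\subset U_i$, and put $Wg=\sum_i\ip{g}{\varphi_{x_i}}\chi_{E_i}$ for $g\in\ch$. Then $|(V-W)\varphi_u(x)|\le\osc(u,x)$, and \eqref{pars} gives $|(V-W)g|\le\osc^*(|Vg|)$. By Schur's test, $\|V-W:\ch\to L_2(X)\|\le\|\osc|\ca\|<1$. So $A=(V-W)^*V=\mathrm{Id}-W^*V$ has norm less than $1$ on $\ch$, and $S=\sum_{k\ge0}A^k$ is the inverse of $W^*V$. Define $e_i\in\ch$ by $\ip{h}{e_i}=\int_{E_i}VSh\,d\mu$. Then
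\begin{equation}\label{dual}
 \ip{h}{g}=\ip{VSh}{Wg}_{L_2}=\sum_{i\in I}\ip{h}{e_i}\ip{\varphi_{x_i}}{g},\qquad h,g\in\ch.
\end{equation}

\emph{Step 2.} With products and powers denoting composition of kernels, put
\[
 K_0=|R|+\osc^*,\qquad K_1=\sum_{k\ge0}K_0\,\osc^k\,|R|.
\]
The kernels $K_0,K_0^*,K_1,K_1^*$ are controlled. For the last two we sum a geometric series, using \eqref{Amv} and the completeness and solidity of $Y$. For $x,z\in U_i$ the triangle inequality gives $|V\varphi_z(u)|\le K_0(x,u)$. Moreover,
\[
 |VAh(u)|=|\ip{Vh}{(V-W)\varphi_u}_{L_2}|\le\osc(|Vh|)(u).
\]
Iterating this with $h=\varphi_y$ and using \eqref{pars}, we get $|\ip{S\varphi_y}{\varphi_z}|\le K_1(x,y)$. Integration over $z\in E_i$ yields $|Ve_i(y)|\le\mu(U_i)K_1(x,y)$ for $x\in U_i$.

Theorem \ref{main} now applies to the pair $(e_i,\varphi_{x_i})$ with $(K,\tilde K)=(K_1,K_0)$. By the complex conjugate of \eqref{dual}, it also applies to $(\mu(U_i)\varphi_{x_i},\mu(U_i)^{-1}e_i)$ with $(K,\tilde K)=(K_0,K_1)$.
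\end{proof}

\begin{remark}\label{sampremark}
These are assertions (a) and (b) of \cite[Thm.~3.11]{RU}, which goes back to \cite{FR}. There the oscillation norms must lie below a number $\delta$ which in particular satisfies $\delta(2\|R|\cb\|+\delta)\le1$, so that $\delta\le1$. We read the hypothesis $R\in\cb$ of that theorem as $|R|\in\cb$, as is done in the proof of \cite[Lem.~3.10]{RU}. This convention plays no role outside the present subsection.
\end{remark}

\section{Peetre type spaces and their coorbits}
\label{peetre}

The index set in \cite{RU} is $\R\times[(0,1)\cup\{\infty\}]$. We rename the isolated scale $\infty$ as $1$, which removes the case distinctions. Thus
\[
 X=\R\times(0,1],\qquad d\mu(x,t)=t^{-d}\,dx\,d\nu(t),
\]
where $\nu$ is the measure $dt/t$ on $(0,1)$ plus a unit mass at $t=1$. We fix $\gamma,\eta\ge0$ and use the weight $v(x,t)=t^{-\gamma}(1+|x|/t)^\eta$.

\subsection{Peetre type spaces on $X$}
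Let $1\le q\le\infty$ and $a>0$, and let $B$ be a solid Banach space of functions on $\R$. Let $w>0$ be measurable on $X$ and suppose that, for some $\alpha_1,\alpha_2\ge0$,
\begin{equation}\label{W1}
 (t/s)^{\alpha_1}w(x,s)\le w(x,t)\le(s/t)^{\alpha_2}w(x,s),\qquad0<t\le s\le1.
\end{equation}
For $b\ge0$ and measurable $F$ on $X$ put
\[
 \cp_bF(x,t)=\esssup_{y\in\R}\frac{|F(y,t)|}{(1+|y-x|/t)^b},\qquad
 F^\circ(x,t)=t^{-d/q}w(x,t)\,\cp_aF(x,t).
\]
The Peetre space $Y=P^w_{B,q,a}$ is the solid space with norm
\[
 \|F|Y\|=\big\|x\mapsto\|F^\circ(x,\cdot)|L_q(\nu)\|\,\big|B\big\|.
\]
Writing the scale $t=1$ as a separate summand, as in \cite{RU}, changes this norm by a factor of at most $2$.

Fix $\sigma>d+\max\{a,\eta\}$ and a real number
\begin{equation}\label{Mcond}
 M>\max\Big\{\frac d2+\gamma+\eta,\ \alpha_2+\frac dq-\frac d2,\ \alpha_1+a+\frac d2-\frac dq\Big\}.
\end{equation}
The only kernel to be estimated is the symmetric kernel
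\[
 G((x,t),(y,s))=\min\Big\{\frac st,\frac ts\Big\}^{M+d/2}\Big(1+\frac{|x-y|}{\max\{s,t\}}\Big)^{-\sigma}.
\]
The proof below compares Peetre maximal functions pointwise, a technique familiar from \cite{Ry,RU,LYYSU}. The bound for the weight comes from the same inequality at the single point $x=0$.

\begin{proposition}\label{Gprop}
The kernel $G$ is controlled.
\end{proposition}

\begin{proof}
Let $b\in\{a,\eta\}$, $F\ge0$ and $\rho=\max\{s,t\}$. For $x,y,z\in\R$ we have
\[
 1+\frac{|y-x|}s\le\frac\rho s\Big(1+\frac{|z-x|}t\Big)\Big(1+\frac{|y-z|}\rho\Big).
\]
Insert this into $F(y,s)\le(1+|y-x|/s)^b\,\cp_bF(x,s)$, which holds for almost every $y$. Since $s^{-d}\int_{\R}(1+|y-z|/\rho)^{b-\sigma}dy\lesssim(\rho/s)^d$, we obtain for all $x,z,t$
\begin{equation}\label{key}
 \frac{G(F)(z,t)}{(1+|z-x|/t)^b}\lesssim\int k_b(s/t)\,\cp_bF(x,s)\,d\nu(s),\qquad
 k_b(u)=\begin{cases}u^{M-d/2-b},&u\le1,\\ u^{-M-d/2},&u\ge1.\end{cases}
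\end{equation}
Let $\varepsilon>0$ be the difference of the two sides of \eqref{Mcond}, and let $\kappa(u)=\min\{u,1/u\}^\varepsilon$. Then $\int\kappa(s/t)\,d\nu(s)\le1+2/\varepsilon$ for all $t$.

First take $b=\eta$, $F=v$ and $x=0$. We have $\cp_\eta v(0,s)=s^{-\gamma}$ and $k_\eta(u)u^{-\gamma}\le\kappa(u)$. So the right-hand side of \eqref{key} is $\lesssim t^{-\gamma}$, which means $G(v)\lesssim v$.

Next take $b=a$ and write $u=s/t$. By \eqref{W1}, the quotient of $t^{-d/q}w(x,t)$ by $s^{-d/q}w(x,s)$ is at most $u^{d/q-\alpha_1}$ for $u\le1$ and at most $u^{d/q+\alpha_2}$ for $u\ge1$. By \eqref{Mcond}, its product with $k_a(u)$ is at most $\kappa(u)$. Taking the supremum over $z$ in \eqref{key} therefore gives
\begin{equation}\label{scale}
 (G(F))^\circ(x,t)\lesssim\int\kappa(s/t)\,F^\circ(x,s)\,d\nu(s).
\end{equation}
The symmetric kernel $\kappa(s/t)$ is bounded on $L_q(\nu)$ by Schur's test. We apply this for each fixed $x$ and then take the norm in $B$.
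\end{proof}

\subsection{Wavelet bases}
For $g\in L_2(\R)$ put $g_{(x,t)}=t^{-d/2}g((\cdot-x)/t)$. For real $\ell\ge0$ we consider the following conditions on decay, smoothness and moments.
\begin{itemize}
\item[$(D)$] The function $(1+|x|)^kg(x)$ is bounded for every $k$.
\item[$(S_\ell)$] The function $(1+|\xi|)^\ell D^\beta\widehat g(\xi)$ is integrable for every multi-index $\beta$.
\item[$(Z_\ell)$] We have $\int x^\beta g(x)\,dx=0$ whenever $|\beta|_1<\ell$.
\end{itemize}
The next estimate is standard, see \cite[App.~B]{FJ}, \cite[Lem.~1]{Ry} and \cite[Lem.~A.3]{Ul}. We recall the Fourier-analytic argument.

\begin{lemma}\label{decay}
Let $g$ satisfy $(D)$ and $(Z_\ell)$, and let $h$ satisfy $(D)$ and $(S_\ell)$. Then
\[
 |\ip{g_{(x,t)}}{h}|\lesssim t^{\ell+d/2}(1+|x|)^{-\sigma},\qquad x\in\R,\ 0<t\le1.
\]
\end{lemma}

\begin{proof}
All derivatives of $\widehat g$ are bounded, and those of order less than $\ell$ vanish at $0$. By Taylor's theorem, $|D^\beta\widehat g(\xi)|\lesssim|\xi|^{\max\{\ell-|\beta|_1,0\}}$. Hence $|D^\beta_\xi[\widehat g(t\xi)]|\lesssim t^\ell(1+|\xi|)^\ell$ for every $\beta$. By the Leibniz rule and $(S_\ell)$, each derivative of $p_t(\xi)=\widehat g(t\xi)\overline{\widehat h(\xi)}$ has $L_1$-norm $\lesssim t^\ell$. Now integrate by parts in $\ip{g_{(x,t)}}{h}=t^{d/2}\int e^{-ix\cdot\xi}p_t(\xi)\,d\xi$.
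\end{proof}

Let $\Phi_0,\Phi\in\mathcal S(\R)$, where all moments of $\Phi$ vanish. Put $\varphi_{(x,t)}=\Phi_{(x,t)}$ for $t<1$ and $\varphi_{(x,1)}=\Phi_0(\cdot-x)$. We assume that this is a Parseval frame for $\ch=L_2(\R)$. Up to a normalizing constant, this includes every admissible frame of \cite[Def.~2.1]{RU}.

Let $\psi^0,\psi^1\in L_2(\mathbb R)$ be an orthonormal scaling function and an associated wavelet. For $c\in\{0,1\}^d$, $j\in\mathbb N_0$ and $k\in\mathbb Z^d$ put
\[
 \psi^c=\psi^{c_1}\otimes\dots\otimes\psi^{c_d},\qquad\psi^c_{j,k}=2^{jd/2}\psi^c(2^j\cdot-k),
\]
except that $\psi^c_{j,k}=0$ if $c=0$ and $j\ge1$, as in the systems $\Psi^c$ of \cite[Sect.~4.5]{RU}. The non-zero $\psi^c_{j,k}$ form the usual orthonormal wavelet basis of $L_2(\R)$. The space $Y^\sharp$ is taken with respect to the dyadic covering
\[
 U_{0,k}=Q_{0,k}\times\{1\},\qquad U_{j,k}=Q_{j,k}\times[2^{-j},2^{-j+1}),\quad j\ge1,
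\]
where $Q_{j,k}=2^{-j}(k+[0,1]^d)$. It satisfies \eqref{cover} and $\mu(U_{j,k})\asymp1$.

\begin{Theorem}\label{wavthm}
Let $Y=P^w_{B,q,a}$ and let $M$ be as in \eqref{Mcond}. Suppose that $\psi^0$ and $\psi^1$ satisfy $(D)$ and $(S_M)$, and that $\psi^1$ satisfies $(Z_M)$. Then for every $f\in\Res$
\[
 f=\sum_{c,j,k}\ip{f}{\psi^c_{j,k}}\psi^c_{j,k}\qquad\mbox{and}\qquad
 \|f|\Co Y\|\asymp\sum_c\big\|\{\ip{f}{\psi^c_{j,k}}\}_{j,k}\big|Y^\sharp\big\|.
\]
The series is weak$^*$-convergent. It converges in norm if $f\in\Co Y$ and the finite sequences are dense in $Y^\sharp$.
\end{Theorem}

\begin{proof}
The functions $\Phi_0$, $\Phi$ and $\psi^c$ satisfy $(D)$ and $(S_M)$. Those used at scales below $1$, namely $\Phi$ and $\psi^c$ with $c\ne0$, also satisfy $(Z_M)$. Let each of $g_{(x,t)}$ and $h_{(y,s)}$ be a frame element or a basis element. We claim that
\[
 |\ip{g_{(x,t)}}{h_{(y,s)}}|\lesssim G((x,t),(y,s)).
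\]
By symmetry we may assume $t\le s$. The inner product equals $\ip{g_{((x-y)/s,\,t/s)}}{h}$. If $t<s$, then $t<1$ and Lemma \ref{decay} applies with $\ell=M$. If $t=s$, it applies with $\ell=0$. This proves the claim.

In particular $|R|\lesssim G$, so Proposition \ref{Gprop} gives \eqref{Rv}. For $(x,t)\in U_{j,k}$ we have $t\asymp2^{-j}$ and $|x-2^{-j}k|\lesssim t$, hence $G((2^{-j}k,2^{-j}),\cdot)\asymp G((x,t),\cdot)$. Attach the set $U_{j,k}$ to the index $i=(c,j,k)$ and take $\psi_i=\tpsi_i=\psi^c_{j,k}$. Then \eqref{major} holds with $K=\tilde K$ a multiple of $G=G^*$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}\label{compare}
(i) Theorem \ref{wavthm} contains \cite[Thm.~4.25]{RU}. There $\gamma=|\alpha_1+\gamma_2-d/q|$ and $\eta=|\alpha_3-\delta_2|$, where $\alpha_3,\gamma_2,\delta_2$ come from further conditions on $w$ and $B$ that we do not need. The generators satisfy $(D)$ and $(S_K)$, the wavelet satisfies $(Z_L)$, and
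\[
 \min\{K,L\}>\max\Big\{\frac d2+\gamma+\eta,\ -\frac d2+\gamma+2\eta,\ \alpha_2+a+\frac dq-\frac d2,\ \alpha_1+2a+\frac d2-\frac dq\Big\}.
\]
Hence $M=\min\{K,L\}$ satisfies \eqref{Mcond}.

(ii) In \cite{RU} the maximal function is written with an ordinary supremum. We use the essential one so that $Y$ is solid. The theorem is unaffected. Indeed, $Vf=R(F)$ as in Lemma \ref{repro} is continuous in $x$ by dominated convergence, and for the step functions $\lambda^\sharp$ the two suprema differ by a factor of at most $2^d$.

(iii) The Besov type spaces $L^w_{B,q,a}$ arise by taking the norm in $B$ before the norm in $L_q(\nu)$. The proof covers them whenever Minkowski's integral inequality holds in $B$, as it does in weighted Lebesgue spaces and Morrey spaces. One takes the norm in $B$ in \eqref{scale} before applying Schur's test.
\end{remark}

\end{document}
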